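\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\wdim}{\operatorname{w.dim}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\cR}{\mathcal R}

\title[Weak dimension in several variables]{The weak global dimension of power series in several variables over valuation domains}
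\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a nondiscrete valuation domain of rank 1. We prove that $V[[X_1,\dots,X_n]]$ has weak global dimension at least $2n$, and at least $2n+1$ unless $V$ is almost maximal with value group $\RR$. If $V$ is perfect of characteristic $p$, these bounds are the exact values. In every characteristic, this decides when the Hilbert--syzygy identity holds in $n$ variables, extending the one-variable theorem of Aouichaoui, Jones and Wang.
\end{abstract}

\maketitle

\section{Introduction}

\noindent All rings in this article are commutative and unital. We write $\fd_SM$ for the flat dimension of an $S$-module $M$, and $\wdim S$ for the supremum of these dimensions. Adjoining $n$ polynomial variables to a ring raises $\wdim$ by exactly $n$. The \emph{Hilbert--syzygy identity} for power series is the corresponding equality
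\begin{equation}\label{eq:syzygy}
\wdim S[[X_1,\dots,X_n]]=\wdim S+n.
\end{equation}
J{\o}ndrup and Small \cite[Lemma 1]{JS} proved it for $n=1$ under the assumption that the power series ring is coherent.

Let $V$ be a valuation domain of rank 1, with value group $\Gamma\subseteq\RR$. If $V$ is discrete, both sides of \eqref{eq:syzygy} equal $n+1$. If $\Gamma$ is proper and dense, then the power series ring in one variable is not coherent \cite{AW,Jones}. For complete $V$ with $\Gamma=\RR$, Wang \cite{Wang} showed that coherence amounts to spherical completeness. The one-variable question was then settled by Aouichaoui, Jones and Wang \cite{AJW}: for nondiscrete $V$ and $n=1$, coherence and \eqref{eq:syzygy} are each equivalent to the condition
\begin{equation}\tag{$*$}\label{eq:star}
V\text{ is almost maximal and }\Gamma=\RR.
\end{equation}

Each further variable raises $\wdim$ by at least one. So their theorem gives the lower bound $n+2$ when \eqref{eq:star} fails, and it leaves \eqref{eq:syzygy} undecided for $n\geq2$ when \eqref{eq:star} holds. We show that the dimension grows at twice this rate.

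\begin{letterthm}\label{thm:A}
Let $V$ be a nondiscrete valuation domain of rank 1, and let $n\geq1$. Then
\begin{equation}\label{eq:main}
\wdim V[[X_1,\dots,X_n]]\ \geq\
\begin{cases}
2n&\text{if $V$ is almost maximal and }\Gamma=\RR,\\
2n+1&\text{otherwise.}
\end{cases}
\end{equation}
If $V$ is perfect of characteristic $p>0$, then equality holds.
\end{letterthm}

\noindent\textbf{Note:} Neither statement requires $V$ to be complete. The valuation ring of the Hahn field $\mathbb F_p((t^{\RR}))$ gives exactly $2n$, and the perfection of $\mathbb F_p[[t]]$ gives exactly $2n+1$. Hence both bounds are optimal for every $n$.\\

\noindent The inequality \eqref{eq:main} extends the classification of \cite{AJW} to any number of variables.

\begin{letterthm}\label{thm:B}
For a valuation domain $V$ of rank 1 and $n\geq1$, the following are equivalent:
\begin{itemize}
\item[i.] $V[[X_1,\dots,X_n]]$ is coherent.
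\item[ii.] $\wdim V[[X_1,\dots,X_n]]=n+1$.
\item[iii.] Either $V$ is discrete, or $n=1$ and \eqref{eq:star} holds.
\end{itemize}
\end{letterthm}

\noindent The lower bound in \cite{AJW} comes from a nonflat intersection of two principal ideals, which produces a nonzero $\Tor_3$. To reach higher degrees we use two modules of large depth whose derived tensor product has small depth. Section 2 sets up this criterion, and section 3 uses it to prove \eqref{eq:main}.

The rest of the paper treats perfect $V$. In section 4 we prove a maximum principle for sequences of power series, starting from the Frobenius proof of the Brian\c{c}on--Skoda theorem due to Hochster and Huneke \cite{HH}. In section 5 we combine it with the results of Bhatt and Scholze on perfect rings \cite{BS}, in order to compare ordinary and completed tensor products. In section 6 a Koszul resolution turns this comparison into the upper bounds.\\

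\noindent Our proof of the upper bounds depends on Frobenius, and we do not prove them for other $V$. We expect the restriction to be unnecessary.

\begin{conjecture}
Equality holds in \eqref{eq:main} for every nondiscrete valuation domain of rank 1.
\end{conjecture}

\section{Prerequisites}

\noindent From now on $V$ is nondiscrete of rank 1, with fraction field $K$, valuation $v$, maximal ideal $\m$ and residue field $k$. Put $X=(X_1,\dots,X_n)$ and $A=V[[X]]$. For a $V$-module $F$, let $F[[X]]$ be the $A$-module of power series with coefficients in $F$. This is an exact functor of $F$.

Torsion-free $V$-modules are flat, and free if finitely generated. A submodule of a torsion-free module is pure exactly when the quotient is torsion-free. For torsion-free $F$ we write, as in \cite{AJW},
\[
F^\sharp=\{z\in F\otimes_VK:\m z\subseteq F\}.
\]
Note that $V^\sharp=V$.

\subsection{A depth criterion}

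Let $f=(f_0,\dots,f_n)$ be a sequence in $A$. An $A$-module $T$ has \emph{$f$-depth at least $a$} if its Koszul cohomology $H^i(f;T)$ vanishes for $i<a$. It is equivalent that $R\Gamma_f(T)$ has no cohomology in degrees below $a$, where $R\Gamma_f$ denotes tensoring with the extended \v{C}ech complex. The depth depends only on $\sqrt{(f)}$, and does not decrease when this ideal grows; see \cite[Section 2]{HM}.

\begin{lemma}\label{lem:criterion}
Let $L$ be an $A$-module on which multiplication by each $f_l$ factors through a finite free module. Let $\sigma:G\to L$ be $A$-linear, put $G^\vee=\Hom_A(G,A)$, and let $\tau\in G^\vee\otimes_AL$ represent $f_0\sigma$. Let $G^\vee\to T$ and $L\to T'$ be maps to modules of $f$-depth at least $a$ and $a'$ respectively.

If $\wdim A\leq a+a'-2$, then the image of $\tau/f_0$ in $(T\otimes_AT')[1/f_0]$ comes from $T\otimes_AT'$.
\end{lemma}

\begin{proof}
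Put $E=G^\vee\otimes^{\mathbf L}_AL$ and $E'=T\otimes^{\mathbf L}_AT'$. The map $E\to\Hom_A(G,L)$ is natural in $L$ and is an isomorphism for finite free $L$. So each $f_l$ kills the cohomology of its cone, and the map is an isomorphism over $U=\bigcup_lD(f_l)$. Thus $\sigma$ defines a class in $H^0(U,E)$, which restricts to $\tau/f_0$ on $D(f_0)$.

The complex $R\Gamma_f(E')=R\Gamma_f(T)\otimes^{\mathbf L}_AR\Gamma_f(T')$ has cohomology only in degrees at least $a+a'-\wdim A\geq2$. Hence $T\otimes_AT'=H^0(E')\to H^0(U,E')$ is surjective. Apply this to the image of our class.
\end{proof}

\subsection{Modules of large depth}

Call $f_1,\dots,f_n\in A$ \emph{asymptotically regular} if there are nonzero $\rho_j,\epsilon_j\in V$ and $g_{lj}\in A$, for $j\geq1$, such that $v(\epsilon_j)\to0$ and
\[
f_l(\rho_jX)=\epsilon_jg_{lj},\qquad
X_1,\dots,X_n\in\sqrt{\m A+(g_{1j},\dots,g_{nj})}.
\]
Given these data, put $\epsilon=(\epsilon_j)_j$, and for a torsion-free $V$-module $F$ define
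\[
\cR(F)=\Bigl(\prod_jF[[X]]\Bigr)[1/\epsilon],\qquad
F^\dagger=\Bigl(\prod_jF\Bigr)[1/\epsilon].
\]
We let $A$ act on the $j$-th factor of $\cR(F)$ through $X\mapsto\rho_jX$, and on $F^\dagger$ through $X\mapsto0$. There are $A$-linear maps $F[[X]]\to\cR(F)\to F^\dagger$, given by $h\mapsto(h(\rho_jX))_j$ and by taking constant terms.

\begin{lemma}\label{lem:depth}
For $0\neq f_0\in\m$, the module $\cR(F)$ has $f$-depth at least $n+1$. If $F=F^\sharp$, then $F$ is a pure submodule of $F^\dagger$.
\end{lemma}

\begin{proof}
The sequence $f_0,X_1,\dots,X_n$ is weakly regular on $F[[X]]$ and lies in the radical of $(f_0,g_{1j},\dots,g_{nj})$. So the Koszul cohomology of the latter sequence on $F[[X]]$ vanishes in degrees at most $n$. Now take the product over $j$ and invert $\epsilon$. On the result, $f_l$ acts as a unit times $(g_{lj})_j$, which proves the first statement.

If $z\in F$ is divisible in $F^\dagger$ by $0\neq a\in V$, then there is $m$ with $\epsilon_j^mz/a\in F$ for all $j$. Hence $z/a\in F^\sharp$.
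\end{proof}

\subsection{The condition \eqref{eq:star}}

Recall that $V$ is \emph{almost maximal} if $V/J$ is linearly compact for each nonzero ideal $J$. Equivalently, nested balls in $K$ with radii bounded away from zero have a common point. This holds exactly when $\widehat V$ is maximal, that is, linearly compact \cite[Lemma 2.5]{AJW}.

The two cases of Theorem~\ref{thm:A} arise from the next two lemmas. The first puts the cut ideals of \cite{Jones} and the empty ball chains of \cite{Wang} into a common form.

\begin{lemma}\label{lem:ranktwo}
If \eqref{eq:star} fails, there is a submodule $F\subseteq K^2$ such that $F=F^\sharp$ and the determinants $\det(y,z)$, for $y,z\in F$, generate $\m$.
\end{lemma}

\begin{proof}
If $\gamma\in\RR\setminus\Gamma$, take $F=\{(a,b):v(a)\geq\gamma,\ v(b)\geq-\gamma\}$.

Suppose that $\Gamma=\RR$. Choose nested balls $\{z:v(z-z_j)\geq r_j\}$ with empty intersection and with $r_j$ strictly increasing to a finite limit. After rescaling, the limit is $0$. The lattices
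\[
F_j=\{(a,b):v(a+bz_j)\geq0,\ v(b)\geq-r_j\}
\]
increase with $j$, and the determinant of $F_j$ has value $-r_j$. Let $F=\bigcup_jF_j$, and let $(a,b)\in F^\sharp$. If $b=0$, then $a\in V$ and $(a,b)\in F$. Otherwise $-a/b$ misses some ball, say the $i$-th. Then $v(a/b+z_j)$ has a constant value $d<r_i$ for $j\geq i$. From $\m(a,b)\subseteq F$ we get $v(b)+d\geq0$, and therefore $(a,b)\in F_i$.
\end{proof}

\begin{lemma}\label{lem:free}
Assume \eqref{eq:star}, and let $I$ be a finitely generated ideal of $A$. Then every countable subset of $I$ lies in a free $V$-submodule of $I$ of countable rank.
\end{lemma}

\begin{proof}
We first show that $I=I^\sharp$. Choose a surjection $\Psi:A^m\to I$, and identify $A^m$ with $V^\NN$ by listing coefficients in order of degree. Choose $c_j\in\m$ with $v(c_j)$ decreasing to $0$. For $z\in I^\sharp$, the sets
\[
Z_j=\{y\in c_j^{-1}A^m:\Psi y=z\}
\]
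are nested nonempty cosets of $c_j^{-1}\ker\Psi$. Suppose that $r$ coordinates have been chosen which extend to an element of each $Z_j$. The possible next coordinates in $Z_j$ form a coset of $c_j^{-1}J$, for an ideal $J$ independent of $j$. These nested cosets meet: trivially if $J=0$, and by almost maximality otherwise. Recursion produces $y\in\bigcap_jc_j^{-1}A^m=A^m$, and $\Psi y=z$ by $X$-adic continuity.

A pure submodule $N\subseteq I$ of finite rank therefore satisfies $N=N^\sharp$. It also embeds in some $V^d$, by taking finitely many coefficients. Under \eqref{eq:star}, such a module is finite free. This is the claim established in the proof of \cite[Proposition 2.7]{AJW}, following \cite[Lemma 6.14]{BS}. A pure submodule of countable rank is the union of a chain of these with free successive quotients, so it is free.
\end{proof}

\section{The lower bounds}

\noindent We apply Lemma~\ref{lem:criterion} twice. The first application uses an infinite version of the band matrices that define Schwarzenberger's vector bundles \cite{Schw}.

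\begin{theorem}\label{thm:lower1}
$\wdim A\geq2n$.
\end{theorem}

\begin{proof}
\emph{Step 1: the module $L$.} Choose nonzero $c_j\in\m$, for $j\geq0$, with $v(c_j)$ strictly decreasing to $0$. Put $\pi_j=c_j/c_{j+1}$. Let $e_0,\dots,e_{n-1}$ be the standard basis of $K[X]^n$, and define the remaining $e_i$ by
\begin{equation}\label{eq:relations}
\pi_je_{j+n}-X_1e_{j+n-1}-\dots-X_ne_j=0\qquad(j\geq0).
\end{equation}
By induction, $\pi_0\cdots\pi_je_{j+n}\in A^n$, and $e_i$ has $X$-adic order at least $\lfloor i/n\rfloor$. So $(a_i)\mapsto\sum a_ie_i$ defines a map $A^\NN\to c_0^{-1}A^n$. Let $L$ be its image.

Let $\Phi$ be the infinite band matrix whose $j$-th column is the relation \eqref{eq:relations}. It is triangular with diagonal $-X_n$. Hence it is injective on $M^\NN$ whenever $X_n$ is injective on $M$. We claim that
\[
L\cong A^\NN/\Phi A^\NN.
\]
Indeed, for $a\in A^\NN$ the map
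\[
b\longmapsto\Bigl(\pi_j^{-1}\Bigl(c_0a_{j+n}+\sum_{i=1}^nX_ib_{j+i}\Bigr)\Bigr)_{j\geq0}
\]
is an $X$-adic contraction of $\prod_j(c_0/c_j)A$. If $b$ is its fixed point, then $c_0a-\Phi b$ is supported in the first $n$ coordinates. So $\sum a_ie_i=0$ implies $c_0a=\Phi b$. Since $\Phi$ is injective modulo $c_0$, this gives $a\in\Phi A^\NN$.

\emph{Step 2: the sequence $f$.} Put $\omega=c_0\det$. The first $N$ relations span all linear relations among $e_0,\dots,e_{N+n-1}$ over $K(X)$. Hence, for distinct indices below $N+n$,
\[
\omega(e_{i_1},\dots,e_{i_n})=\pm c_N\Delta,
\]
where $\Delta$ is the maximal minor of these relations that omits the indices $i_1,\dots,i_n$. By continuity, $\omega(L^n)\subseteq A$. By Cramer's rule, multiplication on $L$ by any value of $\omega$ on $L^n$ factors through $A^n$.

Starting from $N_1=n$, choose $\rho_j\in\m$ and then $N_{j+1}\geq N_j+n$ so that, with $\epsilon_j=c_{N_j}\rho_j^{N_j}$,
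\[
N_jv(\rho_j)<\min_{i<N_j}v(\pi_i),\qquad
\lfloor N_{j+1}/n\rfloor\,v(\rho_j)>v(\epsilon_j).
\]
Then $v(\epsilon_j)\to0$. Set
\[
s_r=\sum_{j\geq1}e_{N_j+n-r}\quad(1\leq r\leq n),\qquad
f_l=\omega(e_0,\dots,e_{n-l-1},s_1,\dots,s_l)\quad(0\leq l\leq n).
\]
In particular $f_0=c_0$. For $l\geq1$, truncating each $s_r$ after its $j$-th term gives
\[
f_l\equiv c_{N_j}P_{lj}\pmod{(X)^{\lfloor N_{j+1}/n\rfloor}A},
\]
where $P_{lj}$ is a signed sum of maximal minors of the first $N_j$ relations. Thus $P_{lj}$ is a form of degree $N_j$, with integer coefficients, in $X$ and $\pi_0,\dots,\pi_{N_j-1}$.

If we set the $\pi_i$ and $X_1,\dots,X_{l-1}$ equal to zero, the last $l$ indices no longer occur in these relations. The only surviving term of $P_{lj}$ is then the minor omitting the first $n-l$ and the last $l$ indices. It is triangular, and equals $\pm X_l^{N_j}$. By the choice of $\rho_j$ and $N_{j+1}$, the series $f_l(\rho_jX)/\epsilon_j$ lies in $A$, and
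\[
f_l(\rho_jX)/\epsilon_j\equiv\pm X_l^{N_j}\pmod{\m A+(X_1,\dots,X_{l-1})}.
\]
So $f_1,\dots,f_n$ is asymptotically regular.

\emph{Step 3: the criterion.} Let $\cR$ be the $A$-algebra $\cR(V)$, and put $T=\cR^\NN$ and $T'=T/\Phi T$. Since $\rho_j$ divides $\epsilon_j$, the element $X_n$ acts injectively on $\cR$ and on $\cR/c_0\cR$. Hence $\Phi$ is injective on $T$, and $T'$ has no $c_0$-torsion. By Lemma~\ref{lem:depth}, $T$ and $T'$ have $f$-depth at least $n+1$ and $n$. Step 1 gives a map $L\to T'$.

Let $G=A^{(\NN)}$, so that $G^\vee=A^\NN$ maps to $T$, and let $\sigma$ send the $i$-th basis vector to $e_i$. Suppose that $\wdim A\leq2n-1$. Apply Lemma~\ref{lem:criterion}, followed by the pairing
\[
T\otimes_AT'\longrightarrow(T')^\NN,\qquad(t_i)_i\otimes y\longmapsto(t_iy)_i.
\]
We find that $(e_i)_i$ is in the image of this pairing. So the $e_i$ all lie in a finitely generated $\cR$-submodule of $T'$.

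Since $V$ is pure in $V^\dagger$, there is a homomorphism from $\cR$ to a field $\kappa$ that kills $\m$ and $X$. It kills the entries of $\Phi$, so it induces a map $T'\to\kappa^\NN$. This map sends the $e_i$ to linearly independent vectors, a contradiction.
\end{proof}

\begin{theorem}\label{thm:lower2}
If \eqref{eq:star} fails, then $\wdim A\geq2n+1$.
\end{theorem}

\begin{proof}
Take $F$ from Lemma~\ref{lem:ranktwo}, and let $L=F[[X]]$. Choose $y_j,z_j\in F$ with $\det(y_j,z_j)\neq0$ and $v(\det(y_j,z_j))\to0$. Put
\[
h(Y)=\sum_mh_mY^m=\det\Bigl(\sum_{j\geq0}y_jY^{3^j},\ \sum_{j\geq0}z_jY^{3^j}\Bigr)\in V[[Y]].
\]
The coefficient of $Y^{2\cdot3^j}$ is $\det(y_j,z_j)$, so $\inf_mv(h_m)=0$. Let $f_0=\det(y_0,z_0)$ and $f_l=h(X_l)$ for $1\leq l\leq n$. By Cramer's rule, multiplication by each $f_l$ on $L$ factors through $A^2$.

The minimum of $v(h_m)+mr$ is attained at a single $m$ for all $r$ outside a discrete subset of $(0,\infty)$. Choose $\rho_j\in\m$ with $v(\rho_j)\to0$ avoiding this subset, and let $\epsilon_j=h_m\rho_j^m$ for the minimising $m$. Then $v(\epsilon_j)\to0$, and $f_l(\rho_jX)/\epsilon_j\equiv X_l^m$ modulo $\m A$. So $f_1,\dots,f_n$ is asymptotically regular.

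Put $F^*=\Hom_V(F,V)$, and note that $(F^*)^\sharp=F^*$. We apply Lemma~\ref{lem:criterion} with $G=L$, $\sigma=\mathrm{id}$, $T=\cR(F^*)$, $T'=\cR(F)$ and
\[
\tau=\det(-,z_0)\otimes y_0+\det(y_0,-)\otimes z_0.
\]
The map $L^\vee\to T$ comes from the restriction $L^\vee\to\Hom_V(F,A)=F^*[[X]]$.

Suppose that $\wdim A\leq2n$. Taking constant terms in the conclusion of the lemma gives $\tau/f_0\in(F^*)^\dagger\otimes_VF^\dagger$. By Lemma~\ref{lem:depth}, $F^*\otimes_VF$ is pure in this torsion-free module, so $\tau/f_0\in F^*\otimes_VF$. But $\tau/f_0$ represents the identity of $F$. Thus $F$ is finitely generated, and hence so is $\m$, a contradiction.
\end{proof}

\section{A maximum principle}

\noindent \emph{From here until the end of Theorem~\ref{thm:upper}, $V$ is perfect of characteristic $p$.} Let $\widetilde V=V$ if $V$ is almost maximal. Otherwise let $\widetilde V$ be a maximal immediate extension of $V$. It is perfect, because adjoining a $p$-th root to it is an immediate extension. Put $\fa=\m[[X]]$, so that $A/\fa=k[[X]]$.

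A \emph{point} is a tuple $x=(x_1,\dots,x_n)$ of elements of positive value in a complete rank 1 valued extension of $K$. A \emph{real valuation} on a ring is a valuation with values in $[0,\infty]$; it may be trivial and may have nonzero support. If $w$ is a valuation of any rank and $\gamma>0$ lies in its value group, we write
\[
w_\gamma(z)=\sup\{r\in\mathbb Q:w(z)\geq r\gamma\}.
\]
This is a real valuation on any subring on which $w\geq0$.

\begin{lemma}\label{lem:BS}
Suppose that $V$ is almost maximal, and let $I=(\eta_1,\dots,\eta_s)\subseteq A$. There is an integer $m$ with the following property. If $b\in A$ and $v(b(x))\geq\min_iv(\eta_i(x))$ at every point $x$, then $b^{j+m}\in I^j$ for all $j\geq1$.
\end{lemma}

\begin{proof}
Assume first that $V$ is maximal. Fix nonzero $\rho,\epsilon,\delta\in\m$. Modulo $\delta$, the series $b(\rho Y)$ and $\eta_i(\rho Y)$ agree with polynomial truncations $b',\eta_i'\in V[Y]$, where $Y=(Y_1,\dots,Y_n)$. Let $J=(\delta,\eta_1',\dots,\eta_s')$.

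We check with the valuative criterion that $\epsilon b'$ is integral over $J$. Let $w$ be a valuation of $K(Y)$ which is nonnegative on $V[Y]$. If $w(\delta)=0$, there is nothing to prove. Otherwise a multiple of $w_{w(\delta)}$ extends $v$, and is given by evaluation at some $y$ for which $\rho y$ is a point. The hypothesis then gives $w(\epsilon b')>\min w(J)$.

So there is $d$ with $\delta^d(\epsilon b')^N\in J^N$ for all $N$. As $J$ has $s+1$ generators, $J^{(j+s)q}\subseteq(J^j)^{[q]}$ for each power $q$ of $p$. Taking $q$-th roots and projecting from $V[Y^{1/q}]$ to $V[Y]$ gives $\delta^{d/q}(\epsilon b')^{j+s}\in J^j$. Now take $q$ large and substitute $Y=X/\rho$. For every $N$ we obtain
\[
\rho^N\epsilon^{j+s+1}b^{j+s}\in I^j+(X)^N+\delta A.
\]
The finitely presented $V$-module $A/(I^j+(X)^N)$ is a finite direct sum of modules $V/(a)$. Since $\rho,\epsilon,\delta$ are arbitrary, $b^{j+s}\in I^j+(X)^N$. Finally, $A\cong V^\NN$ is linearly compact in the $X$-adic topology, so $I^j$ is closed and $b^{j+s}\in I^j$.

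In general, put $\widehat A=\widehat V[[X]]$. It suffices to find $m_0$ such that $I^{j+m_0}\widehat A\cap A\subseteq I^j$ for all $j$. The module $Q=\widehat A/A=(\widehat K/K)[[X]]$ is flat over the Noetherian ring $K[[X]]$. Consider the graded ring
\[
\mathcal S=A[t,U_1,\dots,U_s]/(tU_i-\eta_i),\qquad\deg U_i=1,\quad\deg t=-1.
\]
Some $t^{m_0}$ kills the $t$-power torsion of $\mathcal S\otimes_AK[[X]]$, and hence that of $\mathcal S\otimes_AQ$. Suppose that $a\in A$ equals $P(\eta)$, where $P\in\widehat A[U]$ is a form of degree $j+m_0$. Then $t^{j+m_0}P=a$ in $\mathcal S\otimes_A\widehat A$, so $t^{m_0}P$ vanishes in $\mathcal S\otimes_AQ$. It therefore comes from an element of $\mathcal S$ of degree $j$. Setting $t=1$ gives $a\in I^j$.
\end{proof}

\noindent Let $T=V^{(\NN)}[[X]]$. Its elements are the sequences in $A$ that tend to zero $X$-adically. Likewise, we call the elements of $V^{(\NN\times\NN)}[[X]]$ \emph{null matrices}. A null matrix $\Xi$ defines a bilinear form
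\[
\Xi(\phi,\phi')=\sum_{\lambda,\mu}\phi_\lambda\phi'_\mu\Xi_{\lambda\mu}\qquad(\phi,\phi'\in A^\NN).
\]
Let $\ct(\Xi)$ be the ideal generated by its values; this is a variant of the content ideal of Ohm and Rush \cite{OR}. We regard elements of $T$ as null matrices with one nonzero column.

\begin{lemma}\label{lem:reduction}
Let $\Xi$ be a null matrix, and let $(u_\alpha)_{\alpha\in\NN^n}$ be a family in $\m$. Put $\beta(x)=\min_{\lambda,\mu}v(\Xi_{\lambda\mu}(x))$. There are finitely many $\theta_i\in\fa$ and $\eta_i\in\ct(\Xi)$ such that, for all points $x$ and all $\alpha$,
\begin{align}
v(u_\alpha x^\alpha)&\geq3\min_iv(\theta_i(x)),\label{eq:theta}\\
v(u_\alpha x^\alpha)+\beta(x)&\geq\min_iv(\eta_i(x)).\label{eq:eta}
\end{align}
\end{lemma}

\begin{proof}
Write $r(x)=\min_lv(x_l)$. We first work on one closed polydisc. Given $0<r\in\Gamma$ and a real $\varepsilon>0$, we claim that there are $\phi_i,\phi_i'\in V^{(\NN)}$, for $0\leq i\leq n$, with
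\begin{equation}\label{eq:local}
\min_iv\bigl(\Xi(\phi_i,\phi_i')(x)\bigr)\leq\beta(x)+\varepsilon\qquad\text{whenever }r(x)\geq r.
\end{equation}
We may assume $\Xi\neq0$. Let $D$ be the Berkovich polydisc $r(x)\geq r$ over $\widehat K$. The entries of $\Xi$ tend to zero in the Tate algebra $\mathcal O(D)$, and the ideal that they generate is finitely generated and closed. By the open mapping theorem, there is a finite block of entries of which all the others are combinations with coefficients of norm at most $1$. Let $D'$ be the blow-up of this ideal, a compact space of dimension $n$. Let $\mathbb B$ be the closed unit polydisc whose coordinates are those of the $\phi_i,\phi_i'$ in this block. On $\mathbb B\times D'$ we have the continuous function
\[
H=\max_i|\Xi(\phi_i,\phi_i')|\big/\max_{\lambda,\mu}|\Xi_{\lambda\mu}|\leq1.
\]
Above the Gauss point of $\mathbb B$ we have $H=1$. Otherwise the residues of the coordinates of $\mathbb B$ would satisfy $n+1$ nonzero equations, in disjoint sets of variables, over the residue field of $\mathcal H(y)$ for some $y\in D'$. That field has transcendence degree at most $n$ over $k$, by Noether normalisation (see \cite[Section 9.1]{Berk}). This contradicts the algebraic independence of the residues over $k$.

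By compactness, $H>\exp(-\varepsilon)$ above a neighbourhood of the Gauss point, where $|\cdot|=\exp(-v)$. Every such neighbourhood has a point with coordinates in $V$. Indeed, as $\Gamma$ is dense, we may choose coordinates of arbitrarily small value at which the terms of each of finitely many given polynomials have distinct values. This proves \eqref{eq:local}.

We now patch these choices together. Choose nonzero $c_N\in\m$, for $N\geq0$, such that
\[
3v(c_{N+1})<v(c_N),\qquad3v(c_N)\leq v(u_\alpha)\quad\text{for }|\alpha|\leq3N+2.
\]
Put $\psi(r)=\min_N(v(c_N)+Nr)$. Taking $N=\lfloor|\alpha|/3\rfloor$ shows that $3\psi(r(x))\leq v(u_\alpha x^\alpha)$. The numbers $r_N=v(c_N)-v(c_{N+1})$ decrease strictly to $0$; put $r_{-1}=\infty$. On $[r_N,r_{N-1}]$ the minimum defining $\psi$ is attained at $N$. On the same interval, all terms of index $N'$ with $|N'-N|\geq2$ exceed it by at least some $\delta_N>0$.

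Choose $\phi_{N,i},\phi'_{N,i}$ as in \eqref{eq:local}, for $r=r_N$ and some $\varepsilon_N<\min\{\delta_N,v(c_N)\}$. For $1\leq l\leq n$ and $e\in\mathbb Z/2$, set
\[
\theta_{l,e}=\sum_{N\equiv e}c_NX_l^N,\qquad
\eta_{l,e,i}=\Xi\Bigl(\sum_{N\equiv e}c_NX_l^N\phi_{N,i},\ \sum_{N\equiv e}c_NX_l^N\phi'_{N,i}\Bigr).
\]
Given $x$, put $r=r(x)$, choose $l$ and $N$ with $v(x_l)=r\in[r_N,r_{N-1}]$, and let $e\equiv N$. Then $v(\theta_{l,e}(x))=\psi(r)$, which gives \eqref{eq:theta}.

For \eqref{eq:eta} we may assume $\beta(x)<\infty$. For a suitable $i$, the $(N,N)$ term of $\eta_{l,e,i}(x)$ has value at most $2\psi(r)+\beta(x)+\varepsilon_N$. All other terms have value at least $2\psi(r)+\beta(x)+\delta_N$. Hence $v(\eta_{l,e,i}(x))\leq3\psi(r)+\beta(x)$, as required.
\end{proof}

\noindent Let $C_0=\widetilde V\oplus\widetilde V^{(\NN)}$ be the perfect ring of eventually constant sequences in $\widetilde V$. Put $B=C_0[[X]]$, so that $T\subseteq B$.

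\begin{proposition}[Maximum principle]\label{prop:max}
\leavevmode
\begin{itemize}
\item[(i)] For every $\widetilde V$-algebra $C$, the ideal $(\m C)[[X]]$ lies in the radical of $\fa\,C[[X]]$.
\item[(ii)] For $b\in T$ and every real valuation $w$ on $B$, we have $w(b)\geq\inf w(\ct(b))$.
\item[(iii)] Suppose that $V$ is almost maximal, and let $\Xi$ be a null matrix. There are a finitely generated ideal $I\subseteq\ct(\Xi)$ and an integer $N$ with $z^N\in I$ for all $z\in\ct(\Xi)$.
\end{itemize}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:BS} in $\widetilde A=\widetilde V[[X]]$ throughout.

(i) Let $b=\sum u_\alpha y_\alpha X^\alpha$ with $u_\alpha\in\m$ and $y_\alpha\in C$. By \eqref{eq:theta}, there is a power $q$ of $p$ with $(u_\alpha X^\alpha)^{q-1}\in(\theta)\widetilde A$ for all $\alpha$. Then $b^q=\sum(u_\alpha X^\alpha)^qy_\alpha^q$ lies in $(\theta)C[[X]]$, since the spare factor $X^\alpha$ ensures convergence.

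For the other parts, apply the Artin--Rees lemma in $k[[X]]$ to the ideal generated by the entries of a null matrix $\Xi$. This gives a decomposition
\begin{equation}\label{eq:decomp}
\Xi=z_1\Xi_1+\dots+z_d\Xi_d+\sum_\alpha u_\alpha y_\alpha X^\alpha,
\end{equation}
where the $z_i$ are entries of $\Xi$, the $\Xi_i$ are null matrices, $u_\alpha\in\m$ and $y_\alpha\in V^{(\NN\times\NN)}$.

(ii) If $w$ is infinite on $\fa$, the result follows from (i) and \eqref{eq:decomp}. Otherwise let $u=\sum u_\alpha X^\alpha\in\fa$, and apply Lemma~\ref{lem:reduction} to $b$ and $(u_\alpha)$. By \eqref{eq:theta}, there is $m$ with $u^{j+m}\in(\theta)^{3j}\widetilde A$ for all $j$. Hence $w(u)\geq3\min_iw(\theta_i)$, and it follows that $\inf w(\fa)=0$.

By \eqref{eq:eta}, there is $m$ with $(ub_\lambda)^{j+m}\in(\eta)^j\widetilde A$ for all $j$ and $\lambda$. One more factor $ub_\lambda$ makes the coefficients tend to zero, so $(ub)^{j+m+1}\in(\eta)^jB$. Letting $j\to\infty$ gives $w(u)+w(b)\geq\min_iw(\eta_i)\geq\inf w(\ct(b))$. Now let $w(u)\to0$.

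(iii) Apply Lemma~\ref{lem:reduction} to $\Xi$ and the family $(u_\alpha)$ in \eqref{eq:decomp}. Let $I$ be generated by the $z_i$ and the $\eta_i$. At each point, either $\beta(x)\geq\min_iv(z_i(x))$ or $\beta(x)\geq\min_\alpha v(u_\alpha x^\alpha)$. In the second case $2\beta(x)\geq\min_iv(\eta_i(x))$. Every $z\in\ct(\Xi)$ satisfies $v(z(x))\geq\beta(x)$, so Lemma~\ref{lem:BS} applies to $z^2$ and $I$.
\end{proof}

\section{Tensor products of power series modules}

\noindent We need two facts about perfect rings of characteristic $p$, from \cite[Section 3]{BS}. First, two perfect algebras over a perfect ring have no higher $\Tor$ over it. Second, a ring map that induces a universal homeomorphism of spectra is an isomorphism on perfections.

The perfection of $A$ is $A_\infty=\bigcup_eA[X^{1/p^e}]$, which is a free $A$-module. For a perfect $V$-algebra $C$, the ring $C[[X]]\otimes_AA_\infty$ is perfect. Hence, if $C$ and $C'$ are perfect $V$-algebras, then $C[[X]]$ and $C'[[X]]$ have no higher $\Tor$ over $A$. Moreover $S=C[[X]]\otimes_AC'[[X]]$ is reduced, since it embeds in the perfect ring $S\otimes_AA_\infty$.

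Every torsion-free $V$-module $F$ is a pure submodule of a torsion-free perfect $\widetilde V$-algebra, namely $\widetilde V\otimes_V\operatorname{Sym}(F)_{\mathrm{perf}}$. This is clear for finite free $F$, and passes to directed unions.

\begin{lemma}\label{lem:tor}
For torsion-free $V$-modules $F$ and $F'$, we have $\Tor_i^A(F[[X]],F'[[X]])=0$ for $i>0$. Pure embeddings of $F,F'$ in torsion-free modules $C,C'$ induce an injection
\[
F[[X]]\otimes_AF'[[X]]\longrightarrow C[[X]]\otimes_AC'[[X]].
\]
\end{lemma}

\begin{proof}
The vanishing holds for free $F$ and $F'$, as these are direct summands of perfect algebras. A countably generated torsion-free module is the union of a sequence of finite free modules, so it has a free resolution of length one. In general $F[[X]]$ is the directed union of the $F_0[[X]]$ with $F_0\subseteq F$ countably generated. So the vanishing holds for all pairs when $i>2$.

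If it holds for all pairs in degree $i+1$, then pure embeddings induce injections on $\Tor_i$. Taking $C$ and $C'$ to be perfect algebras, we descend to $i=1$. The case $i=0$ is the last statement.
\end{proof}

\begin{proposition}\label{prop:injective}
Let $F$ be a submodule of a product of copies of $V$, and let $F'$ be torsion-free. Then the natural map
\[
F[[X]]\otimes_AF'[[X]]\longrightarrow(F\otimes_VF')[[X]]
\]
is injective.
\end{proposition}

\begin{proof}
Let $\xi=\sum_js_j\otimes t_j$ be in the kernel. We may assume that $F$ is countably generated. Embed $F'$ purely in a torsion-free perfect $\widetilde V$-algebra $C'$.

Suppose first that $F=V^{(\NN)}$. Then $\sum_j\phi(s_j)t_j=0$ for all $\phi\in A^\NN$. By Lemma~\ref{lem:tor}, it is enough to show that $\xi$ lies in every prime $\mathfrak P$ of the reduced ring $B\otimes_AC'[[X]]$. Let $\mathfrak p=\mathfrak P\cap A$. If $a_j\in A$ and $\sum_ja_j\phi(s_j)\in\mathfrak p$ for all $\phi$, then $\sum_ja_js_j\in\mathfrak P$. This is Proposition~\ref{prop:max}(ii) for the trivial valuation with support $\mathfrak P\cap B$. By linear algebra, the vector $(s_j)_j$ lies in the span of the vectors $(\phi(s_j))_j$ over the residue field of $\mathfrak P$. Hence $\xi\in\mathfrak P$.

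In general, write $F$ as the union of a chain of pure submodules $F_r$ of rank $r$. Each $F_r$ embeds in $V^r$, so $F_r/F_{r-1}$ is isomorphic to an ideal. Given $0\neq\epsilon\in\m$, choose $\epsilon_r\in\m$ with $\sum v(\epsilon_r)\leq v(\epsilon)$, and $y_r\in F_r$ with $\epsilon_rF_r\subseteq Vy_r+F_{r-1}$. Then $\epsilon F\subseteq\bigoplus_rVy_r$. So multiplication by $\epsilon$ on $F$ lifts through a fixed surjection $V^{(\NN)}\to F$.

For $u=\sum u_\alpha X^\alpha\in\fa$, let $\sigma_\alpha:F\to V^{(\NN)}$ lift multiplication by $u_\alpha$. Then $\sigma=\sum X^\alpha\sigma_\alpha:F[[X]]\to T$ lifts multiplication by $u$, and the same formula defines a compatible map on $(F\otimes_VF')[[X]]$. The free case gives $(\sigma\otimes1)\xi=0$. Therefore $\fa\xi=0$.

Embed $F$ purely in a torsion-free perfect $\widetilde V$-algebra $C$. It remains to show that $\xi$ lies in each prime $\mathfrak P$ of $C[[X]]\otimes_AC'[[X]]$ containing $\fa$. By Proposition~\ref{prop:max}(i), reduction of $F[[X]]\otimes_AF'[[X]]$ modulo $\mathfrak P$ factors through
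\[
(F/\m F)[[X]]\otimes_{k[[X]]}(F'/\m F')[[X]].
\]
Both factors are flat over the Noetherian domain $k[[X]]$, so this module is torsion-free. The image of $\xi$ is killed by contraction with each coordinate functional on the first factor. These functionals separate elements, so the image vanishes over $\Frac(k[[X]])$. Hence it is zero.
\end{proof}

\noindent In particular, $T\otimes_AT$ is a submodule of the module of null matrices. We next identify it. The \emph{rank} of a null matrix is the rank of its bilinear form over $\Frac(A)$.

\begin{proposition}\label{prop:rank}
If $V$ is almost maximal, then every null matrix of finite rank lies in $T\otimes_AT$.
\end{proposition}

\begin{proof}
Here $\widetilde V=V$ and $B=A\oplus T$. By Proposition~\ref{prop:injective}, $S=B\otimes_AB$ is a subring of the torsion-free $A$-algebra $B'=(C_0\otimes_VC_0)[[X]]$. By the direct sum decomposition, it suffices to show that a null matrix $\Xi$ of finite rank lies in $S$.

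If $g=\Xi(\phi,\phi')\neq0$, Gaussian elimination gives
\begin{equation}\label{eq:gauss}
g\,\Xi=s\otimes t+\Xi',\qquad s=\Xi(-,\phi')\in T,\quad t=\Xi(\phi,-)\in T.
\end{equation}
Here $\Xi'$ has smaller rank, $\ct(s)$ and $\ct(t)$ lie in $\ct(\Xi)$, and $\ct(\Xi')\subseteq\ct(\Xi)^2$. In particular, all null matrices of finite rank lie in $S\otimes_A\Frac(A)$. Let $w$ be a valuation on this ring, of any rank, which is nonnegative on $S$.

\emph{Claim.} Let $\gamma>0$ lie in the divisible hull of the value group. If $w\geq\gamma$ on $\ct(\Xi)$, then $w(\Xi)\geq r\gamma$ for all rational $r<1$.

We use induction on the rank, and may assume $\Xi\neq0$. Take $I$ and $N$ from Proposition~\ref{prop:max}(iii), and put $\gamma_0=\min w(I)$ and $w_0=w_{\gamma_0}$. Then $\nu=\inf w_0(\ct(\Xi))$ lies in $[1/N,1]$. Given $\varepsilon>0$, choose $g$ in \eqref{eq:gauss} with $w_0(g)<\nu+\varepsilon$. By Proposition~\ref{prop:max}(ii), $w_0(s\otimes t)\geq2\nu$. The induction hypothesis, applied with $r\gamma_0$ for rational $0<r<2\nu$, gives $w_0(\Xi')\geq2\nu$. Therefore $w_0(\Xi)\geq\nu-\varepsilon$. Since $w(g)\geq\gamma$, we get $w(\Xi)\geq r\gamma$ for all positive rational $r<(\nu-\varepsilon)/(\nu+\varepsilon)$. This proves the claim.

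Let $\mathfrak p$ be a prime of $A$. Apply \eqref{eq:gauss} with $g\notin\mathfrak p$ for as long as possible. We obtain
\[
g_{\mathfrak p}\Xi=\tau_{\mathfrak p}+\Xi_{\mathfrak p},\qquad
g_{\mathfrak p}\in A\setminus\mathfrak p,\quad\tau_{\mathfrak p}\in S,\quad\ct(\Xi_{\mathfrak p})\subseteq\mathfrak p.
\]
Suppose that $w$ has centre $\mathfrak p$ on $A$. By Proposition~\ref{prop:max}(iii), $w$ has a positive lower bound on $\ct(\Xi_{\mathfrak p})$. So the claim gives
\begin{equation}\label{eq:residue}
w(g_{\mathfrak p}\Xi-\tau_{\mathfrak p})>0.
\end{equation}
In particular $w(\Xi)\geq0$ for every $w$ as above. The minimal primes of the torsion-free algebra $S[\Xi]$ lie over the zero ideal of $A$. Hence the valuative criterion, applied modulo each of them, shows that $\Xi$ is integral over $S$.

Every prime of $S[\Xi]$ over $\mathfrak p$ is the centre of such a $w$. By \eqref{eq:residue}, $\Xi$ equals $\tau_{\mathfrak p}/g_{\mathfrak p}$ in its residue field. Thus $\Spec S[\Xi]\to\Spec S$ is integral and bijective, with trivial residue field extensions. It is therefore a universal homeomorphism, and so $\Xi$ lies in the perfect subring $S\otimes_AA_\infty$ of $B'\otimes_AA_\infty$. By faithful flatness, $\Xi\in S$.
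\end{proof}

\section{The upper bounds}

\noindent Let $Y=(Y_1,\dots,Y_n)$ be new variables. For an $A$-module $M$, we make $M[[Y]]$ an $A$-module through the isomorphism $A\cong V[[Y]]$. This structure depends only on the $V$-module $M$, so the results of section 5 apply to it. The original action of $X_i$ on $M$ gives commuting $A$-linear endomorphisms $Y_i-X_i$ of $M[[Y]]$.

\begin{lemma}\label{lem:koszul}
Let $I$ be a finitely generated ideal of $A$, and let $M$ be $I$ or $A/I$. The Koszul complex of $Y_1-X_1,\dots,Y_n-X_n$ on $M[[Y]]$ is a resolution of $M$.
\end{lemma}

\begin{proof}
If a module $N$ is complete and separated for an element $x$, then
\[
0\longrightarrow N[[y]]\xrightarrow{\ y-x\ }N[[y]]\xrightarrow{\ y\mapsto x\ }N\longrightarrow0
\]
is exact. Indeed, a series killed by $y-x$ has coefficients in $\bigcap_jx^jN$. And if $\sum m_jx^j=0$, then $\sum m_jy^j=(y-x)\sum_iy^i\sum_{j>i}x^{j-i-1}m_j$.

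The ideal $I$ is complete and separated for each $X_i$, being both a quotient of some $A^m$ and a submodule of $A$. Removing one variable at a time proves the lemma for $I$, and in particular for $A$. The case of $A/I$ follows from the long exact sequence.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $V$ be perfect of characteristic $p$. Then $\wdim A\leq2n+1$. If \eqref{eq:star} holds, then $\wdim A\leq2n$.
\end{theorem}

\begin{proof}
Let $F$ be a torsion-free $V$-module, and let $M=A/I$ with $I$ finitely generated. By Proposition~\ref{prop:injective}, the map
\[
I[[Y]]\otimes_AF[[Y]]\longrightarrow A[[Y]]\otimes_AF[[Y]]
\]
is injective. Together with Lemma~\ref{lem:tor}, this gives $\Tor_i^A(M[[Y]],F[[Y]])=0$ for $i>0$. By Lemma~\ref{lem:koszul},
\begin{equation}\label{eq:torkoszul}
\Tor_i^A(M,F[[Y]])=H_i\bigl(Y-X;\ M[[Y]]\otimes_AF[[Y]]\bigr).
\end{equation}
Hence $\fd_AF[[Y]]\leq n$. For every finitely generated ideal $J$, Lemma~\ref{lem:koszul} now gives
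\begin{equation}\label{eq:count}
\fd_A(A/J)\leq1+n+\fd_AJ[[Y]]\leq2n+1.
\end{equation}
This proves the first statement.

Assume \eqref{eq:star}. By Lemma~\ref{lem:free}, $J[[Y]]$ is a directed union of modules $F[[Y]]$ with $F$ free of countable rank. In view of \eqref{eq:count}, it suffices to prove that $\Tor_n^A(M,F[[Y]])=0$ for $F=V^{(\NN)}$.

We claim that the natural map
\[
M[[Y]]\otimes_AF[[Y]]\longrightarrow(M\otimes_VF)[[Y]]\subseteq M[[Y]]^\NN
\]
is injective. Lift an element of the kernel to $\xi\in A[[Y]]\otimes_AF[[Y]]$. The image $\Xi$ of $\xi$ in $(A\otimes_VF)[[Y]]$ lies in $(I\otimes_VF)[[Y]]$. By Lemma~\ref{lem:free}, it lies in $(I_0\otimes_VF)[[Y]]$ for a free $V$-submodule $I_0\subseteq I$ of countable rank. So $\Xi$ is a null matrix. It has finite rank, because all the $\Xi(-,\phi')$ lie in a finitely generated submodule of $A[[Y]]$. By Proposition~\ref{prop:rank}, $\Xi$ comes from an element of $I_0[[Y]]\otimes_AF[[Y]]$. By Proposition~\ref{prop:injective}, that element maps to $\xi$. This proves the claim.

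The injection commutes with the $Y_i-X_i$. By Lemma~\ref{lem:koszul}, no nonzero element of $M[[Y]]$ is killed by all of them. So \eqref{eq:torkoszul} vanishes for $i=n$.
\end{proof}

\noindent We can now deduce the results stated in the introduction.\\

\noindent\emph{Proof of Theorem~\ref{thm:A}.} The inequality \eqref{eq:main} is the content of Theorems~\ref{thm:lower1} and~\ref{thm:lower2}. For perfect $V$, Theorem~\ref{thm:upper} gives the reverse inequality.\qed\\

\noindent\emph{Proof of Theorem~\ref{thm:B}.} If $V[[X_1,\dots,X_n]]$ is coherent, then so is each $V[[X_1,\dots,X_j]]$ with $j\leq n$, as a quotient by a finitely generated ideal. Thus $n$ applications of \cite[Lemma 1]{JS} give $i\implies ii$. For nondiscrete $V$, the right side of \eqref{eq:main} exceeds $n+1$ unless $n=1$ and \eqref{eq:star} holds, which gives $ii\implies iii$. Finally, the power series ring is Noetherian if $V$ is discrete, and the remaining case of $iii\implies i$ is \cite[Theorem 3.2]{AJW}.\qed

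\end{document}
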